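\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\title[Normalized solutions beyond the Sobolev exponent]{Positive normalized solutions to the NLS equation beyond the Sobolev exponent, for any smooth domain and any mass}
\author{Claude}
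\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain and let $\rho>0$. We prove that the problem
\[
-\Delta u+\lambda u=u^p \ \text{ in }\Omega,\qquad u\in H^1_0(\Omega)\cap L^{p+1}(\Omega),\qquad \int_\Omega u^2\,dx=\rho
\]
has infinitely many positive solutions with $\lambda>0$, for all $p$ in a Sobolev-supercritical interval $(2^*-1,p_N)$ depending only on $N$. The solutions are $C^\infty$ in $\Omega$, and classical up to the boundary except at finitely many points. We also show that, for $\lambda\ge0$, any solution of the equation which is positive and $C^2$ on $\overline\Omega$ is a local limit of Dirichlet solutions of this kind. In particular, the theorems of Pohozaev and of Gidas, Ni and Nirenberg fail for finite-energy solutions which are smooth inside the domain.
\end{abstract}

\maketitle

\section{Introduction}

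Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain. We are concerned with the Dirichlet problem
\begin{equation}\label{pb}
\begin{cases}
-\Delta u+\lambda u=|u|^{p-1}u&\text{in }\Omega\\
u=0&\text{on }\pa\Omega
\end{cases}
\end{equation}
under the constraint
\begin{equation}\label{mass}
\int_\Omega u^2\,dx=\rho,
\end{equation}
where $\rho>0$ is given and $\lambda\in\R$ is unknown. A solution is a pair $(\lambda,u)$ such that $u\in H_0^1(\Omega)\cap L^{p+1}(\Omega)$ and the equation holds weakly. Equivalently, $u$ is a critical point of the NLS energy on the $L^2$-sphere of this space. Each solution gives a standing wave $e^{i\lambda t}u(x)$ of the focusing Schr\"odinger equation, and $\rho$ is its conserved mass.

For $p\ge1+4/N$ the first existence results required $\rho$ to be small \cite{NoTaVe,PieVer,PieVerYu}, except in domains and ranges of $p$ covered by the tiling argument of \cite{PieVer}. Soave \cite{So} proved that in a ball every mass is attained, for all $1<p<2^*-1$, where $2^*=2N/(N-2)$. In \cite[Remark 1.2]{So} he asked what happens in other domains and for $p\ge2^*-1$, and he observed that his method gives no information on positive frequencies. Wang and Chang \cite{WaCh} have since obtained sign-changing solutions of every mass, with $\lambda<0$, in all bounded Lipschitz domains for $1+4/N\le p\le 2^*-1$. Above the Sobolev exponent the available information is negative: Wang and Yin \cite{WaYi} showed that the masses of classical radial solutions in a ball are bounded. This leaves the following question:

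\smallskip
\begin{center}
\emph{is there any exponent $p>2^*-1$ for which \eqref{pb}--\eqref{mass} is solvable\\ in every smooth bounded domain and for every $\rho>0$?}
\end{center}
\smallskip

\noindent The min--max method of \cite{WaCh} relies on the embedding of $H_0^1$ in $L^{p+1}$, which is lost. There is also an obstruction. If $\Omega$ is star-shaped and $\lambda\ge0$, Pohozaev's identity \cite{Po} excludes nontrivial solutions in $C^2(\overline\Omega)$.

We answer the question affirmatively, and we do so with positive solutions and positive frequencies. Let $\cS(\Omega)$ be the set of functions
\[
u\in H_0^1(\Omega)\cap L^{p+1}(\Omega)\cap C^\infty(\Omega),\qquad u>0\text{ in }\Omega,
\]
which are of class $C^2$ up to the boundary outside a finite subset of $\pa\Omega$.

\begin{Theorem}\label{thm: mass}
For every $N\ge3$ there is $p_N>2^*-1$ with the following property. Let $p\in(2^*-1,p_N)$, let $\Omega\subset\R^N$ be a smooth bounded domain, and let $\rho>0$. Then \eqref{pb}--\eqref{mass} has infinitely many solutions with $\lambda>0$ and $u\in\cS(\Omega)$. If $N\ge5$, the frequency can be prescribed as well, and can be any $\lambda\ge0$.
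\end{Theorem}

Note that $p_N$ depends neither on $\Omega$ nor on $\rho$. Our second result says that, in the class $\cS(\Omega)$, the Dirichlet condition places almost no restriction on the interior shape of a solution.

\begin{Theorem}\label{thm: approx}
Let $N$, $p$, $\Omega$ be as above, and let $\lambda\ge0$. Let $u_0\in C^2(\overline\Omega)$ be positive on $\overline\Omega$ and satisfy $-\Delta u_0+\lambda u_0=u_0^p$. Then there are solutions $u_n\in\cS(\Omega)$ of \eqref{pb} such that $u_n\to u_0$ in $C^2_{\rm loc}(\Omega)$.
\end{Theorem}

Such functions $u_0$ always exist: one can solve $u_0''=\lambda u_0-u_0^p$ in the variable $x_1$, with $u_0'(0)=0$ and $u_0(0)>0$ small. The number of singular points of $u_n$ tends to infinity, so we obtain the following.

\begin{corollary}\label{cor}
For $p\in(2^*-1,p_N)$, the Lane--Emden equation $-\Delta u=u^p$ in a ball $B\subset\R^N$ has infinitely many positive non-radial solutions in $H_0^1(B)\cap L^{p+1}(B)\cap C^\infty(B)$.
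\end{corollary}

Hence regularity at the boundary is an essential assumption in the theorems of Pohozaev and of Gidas, Ni and Nirenberg \cite{GNN}. It cannot be replaced by finite energy together with interior smoothness. By the same token, the singular points in Theorem \ref{thm: mass} cannot be avoided when $\Omega$ is star-shaped. The lower endpoint $2^*-1$ is sharp in Corollary \ref{cor}, because for $p\le2^*-1$ all $H_0^1$ solutions are classical up to the boundary \cite{BrKa}.

Isolated boundary singularities were studied by Bidaut-V\'eron, Ponce and V\'eron \cite{BPV}. Their model is a homogeneous solution $|x|^{-2/(p-1)}\omega(x/|x|)$ in a half-space, and it is also our starting point. Solutions with prescribed boundary singularities were constructed by del Pino, Musso and Pacard \cite{DMP} for $p$ near $(N+1)/(N-1)$, and by Song and Zou \cite{SoZo} for all $(N+1)/(N-1)\le p<2^*-1$. We also refer to \cite{AKW}, and to \cite{Xi} for the critical exponent. In the range treated in \cite{DMP,SoZo} the singularities have infinite energy. For $p>2^*-1$ the energy is finite, but the linearized operator has a cokernel, so that each singular point imposes an equation on the configuration.

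The proof goes as follows. A Kelvin transform turns the model into an approximate solution with two singular points and fast decay (Section \ref{sec: profile}). This profile carries two obstructions, one even and one odd under the exchange of the two points. The even one is of order $p-(2^*-1)$ and has a definite sign, so a single profile cannot be corrected. We cancel it through the interaction of three profiles placed at the vertices of a triangle (Section \ref{sec: cluster}). The odd one changes sign when a profile is rotated by $\pi$, and is removed by an argument of Borsuk--Ulam type. Finally, we cover $\pa\Omega$ with many small triangles. Together they act as a boundary datum of our choice, and this allows us to reach any mass (Section \ref{sec: proofs}).

Some of these ideas have precedents. Singular solutions were glued in weighted spaces in \cite{MaPa}, and two-ended singular solutions were used as building blocks in \cite{MPU}. A slightly supercritical exponent was balanced against the interaction of positive bubbles in \cite{DFM}. For harmonic maps, finite-energy solutions with prescribed or dense singularities go back to \cite{Poon,Ri}.

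\begin{remark}
Our results do not settle the supercritical problem completely.

\emph{(i) The range of exponents.} The argument is perturbative in $p$, and gives no explicit value for $p_N$. The model singularity exists up to $p=(N+1)/(N-3)$ (for all large $p$ if $N=3$) and not beyond \cite{BPV}. We do not know whether our theorems hold in this whole range.

\emph{(ii) Bounded solutions.} Our solutions are unbounded near finitely many boundary points. We do not know whether every mass is attained by a bounded solution when $p>2^*-1$ and $\Omega$ is arbitrary. In a ball, a bounded solution of large mass would have to be non-radial and sign-changing, by \cite{GNN,WaYi}.
\end{remark}

In the sequel
\[
p_*=2^*-1,\qquad \alpha=\frac2{p-1},\qquad \alpha_*=\frac{N-2}2,\qquad \sigma=\alpha_*-\alpha .
\]
Thus $p>p_*$ means $\sigma>0$, and we always assume $\sigma\le1/10$. Unless otherwise stated, the constants $C$, and those implicit in the symbol $\asymp$, depend only on $N$.

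\section{The two-point profile}\label{sec: profile}

\subsection{The problem on the hemisphere}
Let $\HH=\{x_N>0\}$ and $S=\mathbb S^{N-1}\cap\HH$. The function $|x|^{-\alpha}\omega(x/|x|)$ solves $-\Delta u=u^p$ in $\HH$, and vanishes on $\pa\HH\setminus\{0\}$, if and only if
\begin{equation}\label{eq omega}
-\Delta_S\,\omega+\alpha(N-2-\alpha)\omega=\omega^p\ \text{ in }S,\qquad \omega=0\ \text{ on }\pa S.
\end{equation}
Let $\omega$ be the positive solution for $p=p_*$, see \cite[Theorem 1.1 and Section 3]{BPV}. It is a nondecreasing function of $z=x_N\in[0,1]$, and $\omega'(0)>0$ by Hopf's lemma.

\begin{lemma}\label{lem: spectrum}
The operator $\cA=-\Delta_S+\alpha_*^2-p_*\omega^{p_*-1}$, with Dirichlet conditions, has a simple negative eigenvalue $-k^2$. All its other eigenvalues are at least $1$.
\end{lemma}

\begin{proof}
Here $p=p_*$ and $\alpha=\alpha_*$. The first eigenvalue is negative, since $\int_S\omega\cA\omega<0$. Let $U_0=|x|^{-\alpha}\omega$. Differentiating its equation, we find $\pa_lU_0=|x|^{-\alpha-1}\psi_l$ with $\cA\psi_l=\psi_l$ pointwise. We separate variables using spherical harmonics in $x'=(x_1,\dots,x_{N-1})$. The function $\psi_1=-x_1(\alpha\omega+z\omega')$ vanishes on $\pa S$ and has the sign of $-x_1$. Hence $1$ is the lowest eigenvalue among the modes of degree at least one.

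For the functions of $z$ alone, write $U_0=|x'|^{-\alpha}y(s)$ with $x_N=|x'|\sinh s$. Then
\[
y''+(\tanh s)\,y'-\alpha(\alpha-1)y+y^p=0,\qquad y(0)=0,\qquad y,y'\to0\text{ as }s\to\infty.
\]
The energy $\frac12(y')^2-\frac12\alpha(\alpha-1)y^2+\frac1{p+1}y^{p+1}$ decreases to $0$, so it is nonnegative. At a critical point of $y$ this gives $y^{p-1}>\alpha(\alpha-1)$, that is, $y''<0$. Therefore $y'$ has exactly one zero. Now $\psi_N$ depends only on $z$, is regular at the pole, and has the sign of $y'$. By Sturm's oscillation theorem, exactly one eigenvalue of this mode is smaller than $1$.
\end{proof}

We denote by $\zeta=\zeta(z)>0$ a first eigenfunction of $\cA$; note that $\zeta'(0)>0$. Since $\cA$ is invertible, the implicit function theorem gives positive solutions $\omega_p(z)$ of \eqref{eq omega} for $p$ close to $p_*$. They converge to $\omega$ in $C^2([0,1])$, and smoothly near $z=1$. We extend $\omega_p$ and $\omega$ to positive functions on $(0,2]$, preserving the convergence in $C^3([1/2,2])$. In particular $\omega_p(z)\asymp z$.

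\subsection{The approximate solution}
Let $D$ be a smooth domain, let $d$ be the signed distance from $\pa D$ (positive in $D$), and let $a,b\in\pa D$ with $r=|a-b|>0$. We set
\begin{equation}\label{def U}
\begin{gathered}
\Phi=\frac{r}{|x-a||x-b|},\qquad z=\Phi d,\qquad \eta_1=\frac{(x-a)\cdot(x-b)}{|x-a||x-b|},\\
U=\Phi^\alpha\omega_p(z),\qquad \cE=\frac4r\,\eta_1\Phi^{\alpha+1}\big(\alpha\omega_p(z)+z\omega_p'(z)\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem: error}
Suppose that $d$ is smooth, with $|D^2d|\le K$, in a ball containing $a$ and $b$. At the points of $D$ in this ball where $z\le2$,
\[
|-\Delta U-U^p-\sigma\cE|\le CK\Phi^{\alpha+1}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\log\Phi$ and $\Sigma=|x-a|^{-2}+|x-b|^{-2}$. Then
\[
\Sigma-\Phi^2=2\eta_1\Phi/r,\qquad |\nabla\Lambda|^2=2\Sigma-\Phi^2,\qquad \Delta\Lambda=(2-N)\Sigma.
\]
By Taylor's formula $\nabla d\cdot(x-a)=d+O(K|x-a|^2)$, and the same holds for $b$. Thus $\nabla d\cdot\nabla\Lambda=-d\Sigma+O(K)$. It follows that, up to errors $O(K\Phi)$,
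\[
|\nabla z|^2=\Phi^2(1-z^2),\qquad \nabla\Lambda\cdot\nabla z=z(\Sigma-\Phi^2),\qquad \Delta z=z\big((2-N)\Sigma-\Phi^2\big).
\]
Using $2\alpha+2-N=-2\sigma$, we obtain
\begin{multline*}
\Phi^{-\alpha}\Delta U=\Phi^2\big[(1-z^2)\omega_p''-(N-1)z\omega_p'-\alpha(N-2-\alpha)\omega_p\big]\\
-2\sigma(\Sigma-\Phi^2)(\alpha\omega_p+z\omega_p')+O(K\Phi).
\end{multline*}
By \eqref{eq omega}, the square bracket equals $-\omega_p^p$ for $z\le1$. For $z>1$ it equals $-\omega_p^p+O(z-1)$, and the formula for $|\nabla z|^2$ shows that $z-1\le CK/\Phi$.
\end{proof}

\subsection{The linearized problem}\label{sub: linear}
In this subsection $D=\HH$, $a+b=0$ and $e^{-1}\le r\le e$. We write $U_*$, $\cE_*$ for the functions \eqref{def U} with $p=p_*$, and set $Q=p_*U_*^{p_*-1}$ and $t=\log(|x-a|/|x-b|)$.

An inversion centred at $b$, followed by a rigid motion and by logarithmic polar coordinates, gives a conformal map $x\mapsto(t,\eta)$ of $\HH$ onto $\R\times S$. Its conformal factor is $\Phi$, the first component of $\eta$ is $\eta_1$, the last one is $z$, and $r\Phi=2(\cosh t-\eta_1)$. Consequently
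\begin{equation}\label{conformal}
-\Delta(\Phi^{\alpha_*}v)=\Phi^{\alpha_*+2}\big(-\pa_t^2-\Delta_S+\alpha_*^2\big)v .
\end{equation}
Let $G_0$ be the Green operator, or Green function, of $\HH$. By \eqref{conformal} the functions
\[
\phi^0=\Phi^{\alpha_*}\zeta(z)\cos kt,\qquad \phi^1=\Phi^{\alpha_*}\zeta(z)\sin kt
\]
satisfy $-\Delta\phi^l=Q\phi^l$. The operator on the right of \eqref{conformal} has no bounded kernel, so
\begin{equation}\label{G phi}
G_0(Q\phi^l)=\phi^l,\qquad G_0(U_*^{p_*})=U_*.
\end{equation}

With $\jb x=1+|x|$, we introduce the weights
\[
W_\beta=\Phi^{\alpha_*+2}(1+\Phi)^{-1/2}\jb x^\beta,\qquad V_\beta=z\,\Phi^{\alpha_*}(1+\Phi)^{-1/2}\jb x^\beta .
\]
Near $a$ we have $W_\beta\asymp|x-a|^{-(N+1)/2}$ and $V_\beta\asymp x_N|x-a|^{-(N-1)/2}$, and similarly near $b$. For $|x|\ge2$ we have $W_\beta\asymp|x|^{\beta-N-2}$ and $V_\beta\asymp x_N|x|^{\beta-N}$. Recall that
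\[
G_0(x,y)\le Cx_N\min\big\{y_N|x-y|^{-N},\ |x-y|^{1-N}\big\}.
\]
Splitting the integrals according to $|y|<|x|/2$, $|y|\asymp|x|$ and $|y|>2|x|$, one finds
\begin{equation}\label{G power}
G_0(|\cdot|^{-\gamma})\le C_\gamma x_N|x|^{1-\gamma}\ \ (1<\gamma<N+1),\qquad G_0(\jb\cdot^{-N-2})\le Cx_N\jb x^{-N}.
\end{equation}
From these bounds, and from $z\le C/\jb x$, it follows that
\begin{equation}\label{weights}
G_0W_\beta\le CV_\beta,\qquad \Phi^2V_\beta\le CW_\beta/\jb x\qquad(\beta=0,1,\dots,N).
\end{equation}
Let $Y_\beta$ be the space with norm $\|\varphi\|_\beta=\|\varphi/W_\beta\|_{L^\infty(\HH)}$, and let
\[
Z=(Z^0,Z^1)=zW_0\,(\cos kt,\sin kt).
\]
Then $\int Z^l\phi^{l'}=0$ if $l\ne l'$, by parity in $t$, while $\int Z^l\phi^l>0$. We write $n(r)=\int Z^0\phi^0$.

\begin{lemma}\label{lem: linear}
For $\beta=0,\dots,N-1$, the map $(\varphi,c)\mapsto\varphi-QG_0\varphi-c\cdot Z$ is an isomorphism of $Y_\beta\times\R^2$ onto $Y_\beta$, with bounds depending only on $N$. Moreover $\int_\HH(\varphi-QG_0\varphi)\phi^l=0$ for every $\varphi\in Y_\beta$.
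\end{lemma}

\begin{proof}
The last claim follows from \eqref{G phi} and Fubini's theorem, as $W_{N-1}\phi^l$ is integrable.

Let $\beta=0$, and write $G_0\varphi=\Phi^{\alpha_*}v$. Since $1+\Phi\asymp e^{|t|}$, by \eqref{conformal} and \eqref{weights} the equation $\varphi-QG_0\varphi-c\cdot Z=g$ is equivalent to the Dirichlet problem
\[
(-\pa_t^2+\cA)v=\tilde g:=\Phi^{-\alpha_*-2}(g+c\cdot Z)\ \text{ in }\R\times S,\qquad v=O(e^{-|t|/2}),
\]
where $\tilde g=O(e^{-|t|/2})$. The component along $\zeta$ solves $-v_1''-k^2v_1=\tilde g_1$. This equation has a decaying solution if and only if $\int\tilde g_1e^{ikt}\,dt=0$. The solution is then unique and $O(e^{-|t|/2})$, and the condition determines $c$. On the orthogonal complement of $\zeta$ we have $\cA\ge1$. There the unique decaying solution is the convolution of the datum with $\frac12\cA^{-1/2}\exp(-|t|\cA^{1/2})$, and it is $O(e^{-|t|/2})$ in $L^2(S)$. Local elliptic estimates give the pointwise bound.

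For $\beta\ge1$, the operator $T=QG_0$ maps $Y_\beta$ into $Y_{\beta-1}$ by \eqref{weights}. The substitution $\varphi=g+Tg+\dots+T^{\beta-1}g+\varphi'$ replaces the datum by $T^\beta g\in Y_0$, which gives existence. If $g=0$, the same mapping property shows that $\varphi\in Y_0$, which gives uniqueness.
\end{proof}

Let $\gamma_N=2/|\mathbb S^{N-1}|$, so that $G_0(x,y)\sim\gamma_Nx_Ny_N|x-y|^{-N}$ as $x_Ny_N/|x-y|^2\to0$. The signs in the next lemma are what makes the construction possible.

\begin{lemma}\label{lem: signs}
The number $A=\int_\HH\cE_*\phi^0$ is positive and independent of $r$. Furthermore
\[
\gamma_N\int_\HH y_N\,Q\phi^0\,dy=\zeta'(0)\,r^{N/2},\qquad \gamma_N\int_\HH y_N\,U_*^{p_*}\,dy=\omega'(0)\,r^{N/2}.
\]
\end{lemma}

\begin{proof}
The two identities follow by evaluating \eqref{G phi} at $x=\xi e_N$, multiplying by $\xi^{N-1}$ and letting $\xi\to\infty$. In cylindrical coordinates,
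\[
A=\int_S\int_\R\frac{2\eta_1}{\cosh t-\eta_1}\,(\alpha_*\omega+z\omega')\,\zeta\,\cos kt\,dt\,d\eta ,
\]
and the integral converges absolutely. Averaging over the reflection $\eta_1\mapsto-\eta_1$ replaces the fraction by
\[
\frac{2\eta_1^2}{\cosh^2t-\eta_1^2}=2\sum_{j\ge1}\frac{\eta_1^{2j}}{\cosh^{2j}t}.
\]
The Fourier transform of $1/\cosh t$ is positive, hence so is that of each of its powers. Since $(\alpha_*\omega+z\omega')\zeta>0$ in $S$, we conclude that $A>0$.
\end{proof}

\section{Proof of the main results - the singular part}\label{sec: cluster}

From now on $d$ is the distance from $\pa\Omega$. For $\lambda\ge0$ we denote by $G=G_\lambda$ the Green operator, or Green function, of $-\Delta+\lambda$ in $\Omega$. By the maximum principle and \cite{Wi},
\begin{equation}\label{widman}
0<G(x,y)\le C_\Omega\,d(x)\,d(y)\,|x-y|^{-N}.
\end{equation}
For $\xi\in\pa\Omega$ let $\Psi_\xi$ be a Fermi chart centred at $\xi$. Thus $\Psi_\xi(0)=\xi$, the matrix $D\Psi_\xi(0)$ is orthogonal, and $d(\Psi_\xi(y))=y_N$. We take these charts uniformly smooth in $\xi$.

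\begin{lemma}\label{lem: green}
As $x,y\to0$ in $\HH$, $G(\Psi_\xi x,\Psi_\xi y)/G_0(x,y)\to1$, uniformly for $\xi\in\pa\Omega$ and bounded $\lambda\ge0$.
\end{lemma}

\begin{proof}
Take sequences $x_n,y_n\to0$, and blow up around $x_n$ at the scale $|x_n-y_n|$. Along a subsequence, the domains converge smoothly to $\R^N$ or to a half-space, and the charts converge to an isometry. The rescaled Green functions are bounded by the fundamental solution, so they converge to the Green function of the limit domain. This proves the claim if the limit is $\R^N$. In the other case, elliptic estimates in each variable show that, away from the diagonal, the mixed second derivatives converge up to the boundary. Hence $G(x,y)/(d(x)d(y))$ converges as well, and its limit is positive.
\end{proof}

\subsection{The ansatz}
Fix $\sigma>0$ and a constant $C_0\ge1$, and let $h>0$ be small. Let $\{x_1,\dots,x_J\}$ be a maximal subset of $\pa\Omega$ with mutual distances at least $h$. Let $s_*>0$ satisfy
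\[
m:=s_*^{N-1-\alpha}\le h^{N-1}.
\]
We set
\[
\kappa=\frac1{2N^2p},\qquad \ell=h^\kappa\min\{h,m^{1/N}\},\qquad B_j=\Psi_{x_j}(\{y\in\HH:|y|<\ell\}).
\]
Since $N-1-\alpha=N/2+\sigma$, both $s_*/h$ and $s_*/m^{1/N}$ are at most $h^{1/4}$. Thus $s_*/\ell\to0$ and $\ell/h\to0$ as $h\to0$. The parameters of the construction are
\begin{equation}\label{parameters}
\begin{gathered}
\lambda\in[0,C_0],\qquad v\in C_0^1(\overline\Omega)\text{ with }\|v\|_{C^1}\le C_0,\\
s_j\in[s_*/C_0,C_0s_*],\qquad \tau_j\in\R^3\text{ with }|\tau_j|\le1,\qquad \theta_j\in\R^3\qquad(j=1,\dots,J).
\end{gathered}
\end{equation}
Here $C_0^1(\overline\Omega)$ is the space of $C^1$ functions vanishing on $\pa\Omega$. We write $C'$ for constants depending on $\sigma,\Omega,C_0$. We write $o(1)$ for quantities which, for fixed $\sigma,\Omega,C_0$, tend to $0$ as $h\to0$, uniformly in $s_*$, $j$ and \eqref{parameters}.

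Near $x_j$ we use \emph{local variables}. We put $x=\Psi_{x_j}(s_jy)$, multiply functions by $s_j^\alpha$, and multiply right-hand sides by $s_j^{\alpha+2}$. Then $B_j$ becomes the half-ball of radius $L=\ell/s_j\to\infty$. Define $R$ by
\begin{equation}\label{def R}
R^{-N}=\frac{\gamma_NA}{2\zeta'(0)\omega'(0)}\,\sigma ,
\end{equation}
and let $\xi_1,\xi_2,\xi_3\in\pa\HH$ be the vertices of an equilateral triangle of side $R$ centred at $0$. For $i=1,2,3$ consider the two points
\begin{equation}\label{points}
\xi_i\pm\tfrac12r_{ji}\,(\cos\theta_{ji},\sin\theta_{ji},0,\dots,0),\qquad r_{ji}=e^{\tau_{ji}} .
\end{equation}
Let $U_{ji}$ be the function \eqref{def U} associated with $D=\Omega$ and with the images of these points on $\pa\Omega$. Let $W_{ji,\beta}$, $V_{ji,\beta}$, $Z_{ji}$ be the functions of Subsection \ref{sub: linear} associated with the points \eqref{points} and centred at $\xi_i$. The norm $\|\cdot\|_\beta$ of a function with indices $ji$ always refers to $W_{ji,\beta}$. Finally, $D_{ji}$ is the part of $B_j$ where $\xi_i$ is the nearest vertex.

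We look for functions $\varphi_{ji}$ supported in $B_j$ and vectors $c_{ji}=(c_{ji}^0,c_{ji}^1)$ such that
\begin{equation}\label{system}
\varphi_{ji}-pU_{ji}^{p-1}G\varphi_{ji}-c_{ji}\cdot Z_{ji}=\one_{D_{ji}}\cR_j\qquad\text{in }B_j,
\end{equation}
where
\begin{gather*}
f_j=\one_{B_j}\sum_i(U_{ji}^p+\varphi_{ji}),\qquad u=v+\sum_jGf_j,\\
\cR_j=u_+^p-\sum_i\big(U_{ji}^p+pU_{ji}^{p-1}G\varphi_{ji}\big).
\end{gather*}
Summing \eqref{system} over $i$ gives
\begin{equation}\label{sum}
f_j=u_+^p+\sum_ic_{ji}\cdot Z_{ji}\qquad\text{in }B_j .
\end{equation}
We write $\|\varphi\|=\max_{j,i}\|\varphi_{ji}\|_0$, and in the original variables we set $M_j=\int_\Omega d\,f_j\,dx$.

\begin{proposition}\label{prop: cluster}
There are $\sigma_N,C_1>0$, depending only on $N$, such that the following holds for $0<\sigma<\sigma_N$ and all sufficiently small $h$. For every choice of \eqref{parameters}, system \eqref{system} has a unique solution with $\|\varphi\|\le C_1\sigma^{1/N}$. Moreover:
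\begin{itemize}
\item[($i$)] The quantities $c_{ji}$, $M_j$ and $u\in L^2(\Omega)$ depend continuously on the parameters. Replacing $\theta_{ji}$ by $\theta_{ji}+\pi$ changes the sign of $c^1_{ji}$, and leaves all the other multipliers and all the $f_j$ unchanged.
\item[($ii$)] The vector $\Gamma_j=(-n(r_{ji})c_{ji}^0)_{i=1,2,3}$ satisfies $\Gamma_j\cdot\tau_j>0$ whenever $|\tau_j|=1$.
\item[($iii$)] In the original variables,
\begin{gather}
M_j\asymp\int_\Omega d\,|f_j|\asymp s_j^{N-1-\alpha},\qquad \int_{\Omega\cap\{|x-x_j|<h/2\}}(Gf_j)^2\asymp s_j^{N-2\alpha},\label{moments}\\
|Gf_j(x)|\le C'm\,d(x)\,|x-x_j|^{-N}\qquad\text{for }x\in\Omega\setminus B_j.\label{far}
\end{gather}
\item[($iv$)] The function $u$ is locally bounded in $\overline\Omega$ away from the $6J$ points \eqref{points}, and $u/U_{ji}\to1$ at the two singular points of $U_{ji}$.
\end{itemize}
\end{proposition}

\subsection{Proof of Proposition \ref{prop: cluster}}
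We fix $j$, drop it from the notation, and work in local variables. Let $\jb y_i=1+|y-\xi_i|$. Right-hand sides are understood to be restricted to $B=B_j$, unless a cut-off is displayed. We always take $\sigma$ small first, and then $h$ so small that all the terms $o(1)$ are at most $\sigma^2$.

\medskip
\noindent\textbf{Step 1) Pointwise estimates.} On the half-ball of radius $2L$ the chart distorts distances by a factor $1+o(1)$. Hence the functions $\Phi_i$, $z_i$ which define $U_i$ are $1+o(1)$ times their flat counterparts. By Lemma \ref{lem: green}, the kernel of $G$ there is $(1+o(1))G_0$. We have $U_i\asymp y_N\Phi_i^{\alpha+1}$ and $U_i^{p-1}\le C\Phi_i^2$. By \eqref{weights}, for $\beta=0,\dots,N$,
\begin{equation}\label{est 1}
V_{i,0}\le CU_i,\qquad GW_{i,\beta}\le CV_{i,\beta},\qquad U_i^{p-1}V_{i,\beta}\le CW_{i,\beta}/\jb y_i .
\end{equation}
At infinity $U_i\le C\jb y_i^{1-N+2\sigma}$, and $(N-1)p_*>N+3$. Using \eqref{G power} near the singular points, we deduce that $G(U_i^p)\le CU_i$ in $B$, and that
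\begin{equation}\label{est 2}
U_i^p\le CW_{i,0}/\jb y_i,\qquad G(U_i^p)\le CV_{i,0}\qquad\text{if }\jb y_i\ge3.
\end{equation}

Next we estimate $E_i:=G(U_i^p)-U_i$. Let $\chi$ be a standard cut-off, equal to $1$ for $|y|\le L$ and to $0$ for $|y|\ge2L$. Lemma \ref{lem: error} applies in the dilated domain, with $K\le C's$. Since $sL=\ell\to0$, we get
\[
(-\Delta+\lambda s^2)(\chi U_i)=\one_BU_i^p+\sigma\chi\cE_i+o(1)W_{i,2},\qquad |\cE_i|\le CW_{i,2}.
\]
Indeed, the terms containing derivatives of $\chi$ are $O(L^{-N-1+2\sigma})$, while $W_{i,2}\asymp L^{-N}$ on their support. The function $\chi U_i$ is the Green potential of this right-hand side, because its singularities are of order $\alpha<N-1$. Therefore
\begin{equation}\label{est E}
E_i=-\sigma G(\chi\cE_i)+o(1)V_{i,2},\qquad |E_i|\le C\min\{U_i,\sigma V_{i,2}\}\qquad\text{in }B.
\end{equation}

Assume from now on that $\|\varphi\|\le1$. In the original variables $\int d\,|f_j|\le Cs_j^{N-1-\alpha}$, and \eqref{far} follows from \eqref{est 1}, \eqref{est 2} and \eqref{widman}. Consider the field $w=v+\sum_{j'\ne j}Gf_{j'}$ generated outside $B_j$. Since $\sum_{j'\ne j}|x_j-x_{j'}|^{-N}\le C'h^{-N}$, we have $|w|\le C'(1+mh^{-N})d$ in $B_j$. The definition of $\ell$ gives $1+mh^{-N}\le2h^{\kappa N}m\ell^{-N}$. In local variables this means
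\begin{equation}\label{est w}
|w|\le o(1)L^{-N}y_N\le o(1)V_{i,0}\qquad\text{in }B.
\end{equation}
By the same computation, a variation $\delta\varphi$ of the unknowns changes $w$ by at most $o(1)\|\delta\varphi\|V_{i,0}$.

Put $\bar e_i=\min\{U_i,\sigma V_{i,N}\}$. In $D_i$, for $i'\ne i$, we have $|y-\xi_{i'}|\ge\max\{R/2,|y-\xi_i|\}$. Since $R^{-N+2\sigma}\le C\sigma$ and $y_N\le CV_{i,N}$, it follows that
\begin{equation}\label{est 3}
U_{i'}+V_{i',0}\le C\bar e_i\qquad\text{in }D_i .
\end{equation}
Collecting these bounds, in $D_i$ we can write
\begin{equation}\label{decomposition}
u=U_i+G\varphi_i+e_i,\qquad e_i=E_i+w+\sum_{i'\ne i}G(U_{i'}^p+\varphi_{i'}),\qquad |e_i|\le C\bar e_i .
\end{equation}

\medskip
\noindent\textbf{Step 2) The linear operator.} Consider on $\HH$ the map
\[
(\varphi_i,c_i)\mapsto\varphi_i-\one_B\,pU_i^{p-1}G(\one_B\varphi_i)-\one_B\,c_i\cdot Z_i .
\]
For $\beta=0$ and $\beta=N-1$, we claim that its distance in norm from the isomorphism of Lemma \ref{lem: linear} is at most $\varepsilon(\sigma)+o(1)$, where $\varepsilon(\sigma)\to0$ as $\sigma\to0$. Indeed, $|pU_i^{p-1}-Q|\le(\varepsilon(\sigma)+o(1))\Phi_i^2$ in $B$, and the kernel of $G$ is $(1+o(1))G_0$. These differences are controlled by \eqref{weights}. Each of the three factors $\one_B$ produces an error $O(1/L)$. To see this, use \eqref{weights} with $\beta$ and $\beta+1$, the bound $W_{i,\beta}\le CL^{-1}W_{i,\beta+1}$ outside $B$, and $|Z_i|\le CW_{i,0}/\jb y_i$.

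Hence the map is invertible, with an inverse bounded by a constant depending only on $N$. If the datum is supported in $B$, so is the solution.

\medskip
\noindent\textbf{Step 3) The contraction.} Let $\mu=\min\{1,p_*-1\}$. By \eqref{decomposition}, the quotient $q=|u-U_i|/U_i$ satisfies $q\le C\min\{1,\|\varphi\|+\sigma\jb y_i^N\}$ in $D_i$. Therefore
\begin{equation}\label{est q}
|u_+^{p-1}-U_i^{p-1}|\le CU_i^{p-1}q^\mu,\qquad q^\mu/\jb y_i\le C\epsilon,\qquad\text{where }\epsilon:=\|\varphi\|^\mu+\sigma^{\mu/N}.
\end{equation}
Taylor's formula and \eqref{est 3} give
\begin{equation}\label{est R}
|\cR|\le CU_i^{p-1}\big(q^\mu|G\varphi_i|+\bar e_i\big)\qquad\text{in }D_i .
\end{equation}
By \eqref{est 1} we have $U_i^{p-1}\bar e_i\le C\sigma W_{i,N-1}$. Combining this with \eqref{est 2} in the region $\jb y_i\ge\sigma^{-1/N}$, we also get $U_i^{p-1}\bar e_i\le C\sigma^{1/N}W_{i,0}$. Thus
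\begin{equation}\label{norm R}
\begin{split}
\|\one_{D_i}\cR\|_0&\le C\epsilon\|\varphi_i\|_0+C\sigma^{1/N},\\
\|\one_{D_i}\cR\|_{N-1}&\le C\epsilon\|\varphi_i\|_{N-1}+C\sigma .
\end{split}
\end{equation}
The derivative of $\cR$ in the direction $\delta\varphi$ is
\[
p(u_+^{p-1}-U_i^{p-1})G\delta\varphi_i+p\sum_{i'\ne i}(u_+^{p-1}-U_{i'}^{p-1})G\delta\varphi_{i'}+pu_+^{p-1}\delta w .
\]
By \eqref{est q}, \eqref{est 3} and the remark after \eqref{est w}, in $D_i$ it is bounded by $C(\epsilon+\sigma^{1/N})\|\delta\varphi\|W_{i,0}$.

We now invert the left-hand side of \eqref{system} by Step 2, for all $j$ and $i$ at once. For $C_1$ large and then $\sigma$ small, the resulting map is a contraction of the ball $\|\varphi\|\le C_1\sigma^{1/N}$. This proves existence and uniqueness. The second inequality in \eqref{norm R} then yields the sharper bound
\begin{equation}\label{sharp}
\|\varphi_i\|_{N-1}+|c_i|+\|\one_{D_i}\cR\|_{N-1}\le C\sigma .
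\end{equation}

\medskip
\noindent\textbf{Step 4) Proof of ($i$), ($iii$) and ($iv$).} Replacing $\theta_i$ by $\theta_i+\pi$ exchanges the two points \eqref{points}. This changes the sign of $Z_i^1$ and affects nothing else in \eqref{system}. The symmetry in ($i$) follows from uniqueness.

To prove continuity, fix $h$ and take a convergent sequence of parameters. The functions $\varphi_{ji}$ are bounded by their weights. Along a subsequence they converge weakly in some $L^{\gamma}$ with $\gamma>1$, their Green potentials converge locally uniformly away from the singular points, and the $c_{ji}$ converge. The limit solves \eqref{system} and lies in the same ball, so by uniqueness the whole sequence converges. The functions $u$ are bounded in $L^{p+1}$, because $\alpha(p+1)=N-2\sigma<N$. Hence they converge in $L^2$.

We have $\int y_NU_i^p\asymp1$ and $\int y_NW_{i,0}\le C$. As $\|\varphi\|$ is small, the first part of \eqref{moments} follows by scaling. By \eqref{est 1} and \eqref{est 2}, the function $Gf_j$ is bounded in $L^2(B)$. By \eqref{decomposition} and \eqref{est w}, it is at least $U_i/2$ where $\jb y_i\le3$. By \eqref{far}, the region outside $B_j$ contributes $o(1)s_j^{N-2\alpha}$ to the last integral in \eqref{moments}. This proves ($iii$). Finally, ($iv$) follows from \eqref{decomposition}, since $V_{i,N}/U_i\le C\Phi_i^{\sigma-1/2}\to0$ at the singular points.

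\medskip
\noindent\textbf{Step 5) Proof of ($ii$).} Suppose that ($ii$) fails along a sequence $\sigma\to0$, each time for some $\Omega$ and $C_0$ and for arbitrarily small $h$. Choose $h$ so small that all the terms $o(1)$ are at most $\sigma^2$. We may assume that $\theta$ converges modulo $2\pi$, and that $\tau$ converges to a unit vector. We translate $\xi_i$ to the origin and compute the pointwise limit of $\cR/\sigma$.

By \eqref{est E} and dominated convergence, $E_i/\sigma\to-G_0\cE_*$. By \eqref{est w}, $w/\sigma\to0$. Now let $i'\ne i$. We have $|G\varphi_{i'}|\le C\sigma^{1+1/N}y_N$ in $D_i$. By \eqref{est 2}, the part of $U_{i'}^p$ located in $\{\jb y_{i'}>M\}$ contributes at most $C\sigma y_N/M$ to $G(U_{i'}^p)$. On the remaining part we use the asymptotics of $G_0$ and Lemma \ref{lem: signs}. Letting $M\to\infty$, we find
\[
R^N\,G(U_{i'}^p)\to\omega'(0)\,r_{i'}^{N/2}\,y_N .
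\]
By \eqref{sharp} and \eqref{est 3}, the functions $u-U_i$ and $U_{i'}$ are $O(\sigma)$ at each fixed point. So only the term $pU_i^{p-1}e_i$ contributes to the limit, and by \eqref{def R}
\[
\frac{\cR}{\sigma}\to Q\,(-G_0\cE_*+b_i\,y_N),\qquad b_i=\frac{\gamma_NA}{2\zeta'(0)}\sum_{i'\ne i}r_{i'}^{N/2}.
\]
By Step 2 and \eqref{sharp}, equation \eqref{system} can be written as
\[
\varphi_i-QG_0\varphi_i-c_i\cdot Z_i=\one_{D_i}\cR+g_i,\qquad \|g_i\|_{N-1}/\sigma\to0 .
\]
We multiply by $\phi^0/\sigma$ and integrate. The terms in $\varphi_i$ vanish by Lemma \ref{lem: linear}, and \eqref{sharp} allows us to use dominated convergence. By \eqref{G phi} and Lemma \ref{lem: signs},
\[
-\frac{n(r_i)c_i^0}{\sigma}\to-A+\frac{\zeta'(0)}{\gamma_N}\,r_i^{N/2}b_i=A\Big(\frac12\sum_{i'\ne i}e^{N(\tau_i+\tau_{i'})/2}-1\Big).
\]
It follows that
\[
\frac{\Gamma\cdot\tau}\sigma\to\frac A2\sum_{i<i'}(\tau_i+\tau_{i'})\big(e^{N(\tau_i+\tau_{i'})/2}-1\big).
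\]
Every term of the sum is nonnegative, and the three numbers $\tau_i+\tau_{i'}$ vanish together only if $\tau=0$. Hence the limit is positive, a contradiction. \qed

\section{Proof of the main results - the choice of the parameters}\label{sec: proofs}

We let $p_N$ be the exponent corresponding to $\sigma_N$, and we fix $p\in(p_*,p_N)$. Set
\[
\Omega'=\Omega\setminus\bigcup_jB_j,\qquad \cG=G(\one_{\Omega'}u_+^p).
\]
On $\Omega'$ the functions $u$ are uniformly bounded for fixed $h$. By Proposition \ref{prop: cluster} and $W^{2,2N}$ estimates, $\cG$ is a continuous function of the parameters, with relatively compact range in $C_0^1(\overline\Omega)$.

\begin{lemma}\label{lem: solution}
If all the $c_{ji}$ vanish and $v=\cG$, then $u\in\cS(\Omega)$ solves \eqref{pb} and has exactly $6J$ singular points.
\end{lemma}

\begin{proof}
By \eqref{sum} we have $u=G(u_+^p)$, and $u_+\not\equiv0$. Hence $u>0$. By Proposition \ref{prop: cluster}-($iv$) and elliptic regularity, $u$ is smooth in $\Omega$. It is also $C^2$ up to the boundary, where it vanishes, except at the points \eqref{points}. Near such a point $a$ it is unbounded and satisfies $u\le C'|x-a|^{-\alpha}$. Scaled elliptic estimates give $|\nabla u|\le C'|x-a|^{-\alpha-1}$. Since $\alpha(p+1)=2\alpha+2<N$, cutting off near these points shows that $u\in H_0^1(\Omega)\cap L^{p+1}(\Omega)$. The weak formulation follows from the density of $C_c^\infty(\Omega)$ in this space.
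\end{proof}

\subsection{Removing the multipliers}
\begin{lemma}\label{lem: BU}
Let $\cX$ be a nonempty closed convex subset of a Banach space. Let $\cK:\R^n\times\cX\to\cX$ and $F:\R^n\times\cX\to\R^n$ be continuous, and let $\cK$ have relatively compact range. Suppose that, for each $i$, the shift $\theta_i\mapsto\theta_i+\pi$ changes the sign of $F_i$ and leaves $\cK$ and the other components of $F$ unchanged. Then there is $(\theta,X)$ such that $F(\theta,X)=0$ and $\cK(\theta,X)=X$.
\end{lemma}

\begin{proof}
Using Schauder projections and compactness, we may assume that $\cX$ is a compact convex subset of some $\R^\nu$. Composing with a retraction onto $\cX$, we extend both maps to $\R^n\times\R^\nu$. Then $(F,X-\cK)$ is a section of a vector bundle of rank $n+\nu$ over $(\R/\pi\mathbb Z)^n\times\R^\nu$. Join it linearly to the section $(\sin\theta_1,\dots,\sin\theta_n,X)$. Along the homotopy the zeros remain in a compact set. The second section has exactly one zero, which is transversal. By the invariance of the number of zeros modulo $2$, the first section has a zero too.
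\end{proof}

We apply the lemma with $F=(c^1_{ji})$, and with $X$ formed by the $\tau_j$ and the remaining free parameters. The $\tau_j$-component of $\cK$ is the projection of $\tau_j-\Gamma_j$ onto the closed unit ball. At a fixed point with $|\tau_j|=1$ we would have $\Gamma_j\cdot\tau_j\le0$, against Proposition \ref{prop: cluster}-($ii$). Thus $|\tau_j|<1$ and $\Gamma_j=0$, so \emph{all the multipliers $c_{ji}$ vanish}.

Scalar equations are treated in the same way. To solve $H=0$ by means of a parameter $x\in[x_-,x_+]$, we let the $x$-component of $\cK$ be the projection of $x-H$ onto $[x_-,x_+]$. At a fixed point $H=0$, provided that $H<0$ if $x=x_-$ and $H>0$ if $x=x_+$. All the functions $H$ used below are invariant under the shifts of $\theta$, by Proposition \ref{prop: cluster}-($i$).

We need two more estimates. For $t\ge h/2$, a ball of radius $t$ contains at most $C'(t/h)^{N-1}$ of the points $x_j$. Summing \eqref{far} over dyadic shells, we get
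\begin{equation}\label{outer 1}
\Big|u-v-\sum_j\one_{\{|x-x_j|<h/2\}}Gf_j\Big|\le C'mh^{1-N}\qquad\text{in }\Omega .
\end{equation}
In particular $|u|\le C'$ where $d\ge h$. In $\Omega'$ we have $|u|\le C'(1+m\ell^{1-N})\le C'h^{-\kappa(N-1)}$. By the choice of $\kappa$,
\begin{equation}\label{outer 2}
\int_{\Omega'\cap\{d<h\}}|u|^{2Np}\,dx\le C'h^{1/N}.
\end{equation}

\subsection{Proof of Theorem \ref{thm: mass} for $N\ge5$}
Here $\alpha>1$, and the mass is carried by the singular part. Fix $\lambda\ge0$ and choose $s_*$ so that $s_*^{N-2\alpha}=h^{N-1}$. Then $mh^{1-N}=s_*^{\alpha-1}\to0$. We take all the $s_j$ equal to a common parameter $s$, and we restrict $v$ to the ball $\|v\|_{C^1}\le\delta$.

By \eqref{outer 1} and \eqref{outer 2}, $\|\cG\|_{C^1}\le C_\Omega\delta^p+o(1)$. If $\delta$ and $h$ are small, $\cG$ lies in the same ball, and we take it as the $v$-component of $\cK$. We also require $\delta^2|\Omega|\le\rho/4$. The number $Jh^{N-1}$ lies between two positive constants depending only on $\Omega$. By \eqref{moments} and \eqref{outer 1}, the same is true of
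\[
(s_*/s)^{N-2\alpha}\int_\Omega(u-v)^2\,dx
\]
for small $h$. Hence, if $C_0$ is large, $H=\int_\Omega u^2-\rho$ is negative for $s=s_*/C_0$ and positive for $s=C_0s_*$.

Lemmas \ref{lem: BU} and \ref{lem: solution} now give a solution of \eqref{pb}--\eqref{mass} in $\cS(\Omega)$ for every small $h$. The number of its singular points tends to infinity as $h\to0$, so we obtain infinitely many solutions. \qed

\subsection{Proof of Theorem \ref{thm: approx}}
Now we take $m=h^{N-1}$. For $g\in C(\pa\Omega)$, let $Pg$ be the solution of $(-\Delta+\lambda)Pg=0$ with boundary values $g$. Then $u_0=v_0+Pu_0$, where $v_0=G(u_0^p)$.

\medskip
\noindent\textbf{Step 1) A nondegenerate limit problem.} The Dirichlet operator $\mathcal H=-\Delta+\lambda-pu_0^{p-1}$ may have a kernel. Let $\Pi$ be the $L^2$-orthogonal projection onto it. For $w\in C_0^1(\overline\Omega)$ and $v=v_0+w$, we define
\begin{equation}\label{limit pb}
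g(w)=u_0|_{\pa\Omega}+\pa_\nu\Pi w,\qquad \mathcal F(w)=v-G\big((v+Pg(w))_+^p\big).
\end{equation}
The map $\mathcal F$ is of class $C^1$, and $\mathcal F(0)=0$. Its derivative $\mathcal L=D\mathcal F(0)$ is a compact perturbation of the identity.

We claim that $\mathcal L$ is invertible. If $\mathcal L\psi=0$, then $\tilde\psi=\psi+P\pa_\nu\Pi\psi$ solves $\mathcal H\tilde\psi=0$ with boundary values $\pa_\nu\Pi\psi$. Testing with $\Pi\psi$ gives $\int_{\pa\Omega}(\pa_\nu\Pi\psi)^2=0$, and so $\Pi\psi=0$ by unique continuation. But then $\psi=\tilde\psi$ lies in the kernel of $\mathcal H$, whence $\psi=\Pi\psi=0$.

We can therefore fix $\delta>0$ such that
\begin{equation}\label{newton}
\|w-\mathcal L^{-1}\mathcal F(w)\|_{C^1}\le\tfrac12\|w\|_{C^1},\qquad g(w)\ge\tfrac12\min u_0\qquad\text{for }\|w\|_{C^1}\le\delta .
\end{equation}

\medskip
\noindent\textbf{Step 2) The fixed point.} Partition $\pa\Omega$ into the Voronoi cells $\Delta_j$ of the points $x_j$. Their diameters are at most $2h$, and their areas are comparable to $h^{N-1}$. We use the parameter $s_j$ to solve
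\begin{equation}\label{charges}
M_j-\int_{\Delta_j}g(w)\,dS=0 .
\end{equation}
By \eqref{moments}, the sign conditions at $s_j=s_*/C_0$ and $s_j=C_0s_*$ hold if $C_0$ is large. As the $w$-component of $\cK$ we take the radial retraction of
\[
w-\mathcal L^{-1}(v-\cG)
\]
onto the ball $\|w\|_{C^1}\le\delta$. This map has relatively compact range, because $I-\mathcal L^{-1}$ is compact. By Lemma \ref{lem: BU}, for every small $h$ there is a fixed point at which all the $c_{ji}$ vanish and \eqref{charges} holds.

\medskip
\noindent\textbf{Step 3) The limit $h\to0$.} Let $P(x,\xi)$ be the Poisson kernel of $-\Delta+\lambda$. For $x$ in a compact subset of $\Omega$ and $y\in B_j$, we have $G(x,y)=d(y)(P(x,x_j)+o(1))$. The functions $g(w)$ range in a compact subset of $C(\pa\Omega)$. By \eqref{moments} and \eqref{charges},
\begin{equation}\label{homogenization}
u-v=\sum_jM_jP(\cdot,x_j)+o(1)=Pg(w)+o(1)\qquad\text{locally uniformly in }\Omega .
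\end{equation}
Together with \eqref{outer 1} and \eqref{outer 2}, this shows that $\one_{\Omega'}u_+^p-(v+Pg(w))_+^p\to0$ in $L^{2N}(\Omega)$. Consequently $v-\cG=\mathcal F(w)+o(1)$ in $C^1(\overline\Omega)$, and by \eqref{newton}
\[
\|w-\mathcal L^{-1}(v-\cG)\|_{C^1}\le\tfrac12\|w\|_{C^1}+o(1)<\delta .
\]
So the retraction is not active at the fixed point. This means that $v=\cG$, and the same inequality gives $\|w\|_{C^1}=o(1)$. By Lemma \ref{lem: solution}, $u\in\cS(\Omega)$ solves \eqref{pb}. By \eqref{homogenization}, $u\to v_0+Pu_0=u_0$ locally uniformly, and hence in $C^2_{\rm loc}(\Omega)$. \qed

\subsection{Proof of Theorem \ref{thm: mass} for $N=3,4$}
Here $\alpha<1$, and the mass is carried by the regular part. Consider the constant solutions $u_\lambda\equiv\lambda^{1/(p-1)}$, whose mass is $\lambda^\alpha|\Omega|$. Let $\lambda_0>0$ be defined by $\lambda_0^\alpha|\Omega|=\rho$.

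We repeat the previous proof, with $\lambda\in[\lambda_0-\delta,\lambda_0+\delta]$ as an additional parameter. In \eqref{limit pb} we replace $u_0$ by $u_\lambda$ and $v_0$ by $G_\lambda(u_\lambda^p)$, while $\Pi$ and $\mathcal L$ are those associated with $\lambda_0$. Then $\mathcal F(0)=0$ for every $\lambda$, and $D\mathcal F$ is continuous in $(\lambda,w)$. Hence \eqref{newton} holds uniformly in $\lambda$ if $\delta<\lambda_0$ is small. We use $\lambda$ to solve the equation $H:=\int_\Omega u^2-\rho=0$.

At a fixed point, Step 3 shows as before that $u\in\cS(\Omega)$ solves \eqref{pb} and that $u-u_\lambda\to0$ locally uniformly. By \eqref{outer 1}, $u$ is bounded where $d\ge h$. By \eqref{outer 1} and \eqref{moments},
\[
\int_{\{d<h\}}u^2\,dx\le C'\big(h+h^{1-N}s_*^{N-2\alpha}\big)=C'\big(h+s_*^{1-\alpha}\big)\to0 .
\]
Therefore $H=(\lambda^\alpha-\lambda_0^\alpha)|\Omega|+o(1)$. For small $h$, this is negative if $\lambda=\lambda_0-\delta$ and positive if $\lambda=\lambda_0+\delta$. We conclude that $H=0$. Letting $h\to0$, we obtain infinitely many solutions of \eqref{pb}--\eqref{mass} in $\cS(\Omega)$, all with $\lambda>0$. \qed

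\end{document}
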